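\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\p}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Convex Independent Subsets of Dense Point Sets in $\R^d$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $n$-point sets in general position in $\R^d$ whose largest distance is less than $\alpha\sqrt[d]{n}$ times their smallest distance. Let $c_{d,\alpha}(n)$ be the largest number of convex independent points that can be found in all of them. Bukh and Dong proved that, for $d\ge2$ and $\alpha\ge2$,
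\[
\beta(d,\alpha)\, n^{\frac{d-1}{d+1}} \le c_{d,\alpha}(n) \le \gamma(d)\, n^{\frac{d-1}{d+1}}.
\]
We give short, self-contained proofs of both inequalities, using only volume comparisons and linearity of expectation.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
A finite subset of $\R^d$ is \emph{in general position} if every hyperplane contains at most $d$ of its points. Such a set is \emph{convex independent} if each of its points lies outside the convex hull of the others. By the work of Erd\H{o}s and Szekeres \cite{es35,es60} and of Suk \cite{suk}, the number of convex independent points that one can guarantee among $n$ points in general position in the plane is $\bigl(1+o(1)\bigr)\log_2 n$.

Much more can be guaranteed when the points are evenly spread. The \emph{normalized diameter} of $P\subset\R^d$ is
\[
\diam(P)\eqdef\frac{\max|x-y|}{\min|x-y|},
\]
where $x,y$ run over distinct points of $P$. For a single point we put $\diam(P)\eqdef1$. A packing argument gives $\diam(P)=\Omega(\sqrt[d]{n})$ when $|P|=n$, so the next question concerns sets whose normalized diameter has the least possible order.

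\begin{question}\label{ques}
How large a convex independent subset must an $n$-point set $P\subset\R^d$ in general position contain, if $\diam(P)\le\alpha\sqrt[d]{n}$?
\end{question}

Alon, Katchalski, and Pulleyblank \cite{akp} raised the planar case, and Valtr \cite{valtr} showed that the answer there is $\Theta(n^{1/3})$. Bukh and Dong \cite{bd} obtained the answer $\Theta\bigl(n^{\frac{d-1}{d+1}}\bigr)$ for all $d\ge2$ and $\alpha\ge2$. Dumitrescu and T\'oth \cite{dt} treated $d=3$ independently. For the lower bound, these two papers follow Valtr: they pack caps in a ball, apply a random rigid motion, and estimate a second moment. For the upper bound, Bukh and Dong perturb a lattice by higher-dimensional Horton sets, and analyze the result by means of cups, caps, and the facets of lattice polytopes.

The simplest earlier argument that we know of is the recent one of Anti\'c, Balko, Furukawa, Gli\v{s}i\'c, and Valtr \cite{abfgv}. Their lower bound uses a randomly moved packing of cylinders, with a union bound in place of the second moment. Their upper bound \cite[Theorem~9]{abfgv} takes one page, and is obtained by deleting close pairs from a random sample. However, it replaces $\alpha=2$ by a constant depending on $d$, and its geometric core is quoted. That core is B\'ar\'any's theorem \cite{barany} that $k$ independent uniform points of a convex body are convex independent with probability at most $\bigl(C_dk^{-2/(d-1)}\bigr)^k$.

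\paragraph{Results and paper organization.}
We reprove the two theorems of Bukh and Dong that answer Question~\ref{ques}, for every $n$ and with the constant $2$. No result from the works cited in this paper is assumed.

\begin{theorem}\label{thm:lower}
Given $d\ge2$ and $\alpha>0$, there is $\beta=\beta(d,\alpha)>0$ with the following property. If $P\subset\R^d$ consists of $n$ points in general position and $\diam(P)\le\alpha\sqrt[d]{n}$, then some convex independent subset of $P$ has at least $\beta n^{\frac{d-1}{d+1}}$ points.
\end{theorem}

\begin{theorem}\label{thm:upper}
Given $d\ge2$, there is $\gamma=\gamma(d)>0$ with the following property. For every $n\ge1$, some set $P\subset\R^d$ of $n$ points in general position has $\diam(P)<2\sqrt[d]{n}$, and all its convex independent subsets have fewer than $\gamma n^{\frac{d-1}{d+1}}$ points.
\end{theorem}

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. We color the points by their distance from one random point, discard close pairs of the same color, and keep the largest color class. No packing of caps or cylinders and no random rotation is needed. The summation over close pairs is the one in \cite{valtr,bd,dt,abfgv}. Pigeonholing over spheres is Behrend's idea \cite{behrend}, and thin shells combined with deletion appear in its refinements by Elkin \cite{elkin} and by Green and Wolf \cite{gw}.

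The proof of Theorem~\ref{thm:upper} rests on the fact that, in a convex independent set, half of the points are very close to the convex hull of the rest. An estimate of this kind underlies the work of Reisner, Sch\"utt, and Werner \cite{rsw} on dropping a vertex from a polytope. We prove it in Section~\ref{sec:collar} by pushing points outward along unit normals, a device due to Dudley \cite{dudley} and to Bronshtein and Ivanov \cite{bi}.

In Section~\ref{sec:upper} we turn this fact, by one double count, into a recursion for the expected number of convex independent $k$-subsets of a random set. The recursion is the main point of the paper, as it replaces both the Horton sets and B\'ar\'any's theorem. Random constructions for Question~\ref{ques} were used before in \cite{akp,abfgv}. Ours perturbs a greedy packing, and the folklore rule of always taking a lowest available point gives the constant $2$.

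Throughout, $B_r$ is the closed ball of radius $r$ about the origin, and $[n]\eqdef\{1,\dots,n\}$. We write $X\lesssim Y$ if $X\le CY$ for some $C$ that depends on $d$ alone. Both theorems are trivial for $n=1$, so we assume $n\ge2$.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Scale and translate $P$ so that its smallest distance is $1$ and $0\in P$. Then $P\subset B_R$, where $R\eqdef\diam(P)\ge1$. Put $s\eqdef(cR)^{\frac1{d+1}}$ for a small constant $c=c(d)\in(0,1)$, and note that $s\le R$.

Choose $z\in B_R$ uniformly at random, and give each $x\in P$ the color $\lfloor|x-z|^2/s^2\rfloor$. At most $4R^2/s^2+1\le5R^2/s^2$ colors occur, and two points $x,y$ of the same color satisfy
\begin{equation}\label{eq:color}
\bigl|\,|y-z|^2-|x-z|^2\,\bigr|<s^2.
\end{equation}
Call $x\in P$ \emph{bad} if another point of its color lies within distance $s$ of it, and \emph{good} otherwise.

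\begin{lemma}\label{lem:bad}
If $c$ is small enough in terms of $d$, then each $x\in P$ is bad with probability at most $\frac12$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower} assuming Lemma \ref{lem:bad}]
Fix a point $z$ for which at least $n/2$ points are good. Since $R\le\alpha\sqrt[d]{n}$, the good points of some one color form a set $Q$ with
\[
|Q|\ge\frac{ns^2}{10R^2}=\tfrac1{10}\,c^{\frac2{d+1}}\,nR^{-\frac{2d}{d+1}}\ge\tfrac1{10}\,c^{\frac2{d+1}}\alpha^{-\frac{2d}{d+1}}\cdot n^{\frac{d-1}{d+1}}.
\]
Distinct $x,y\in Q$ satisfy both \eqref{eq:color} and $|y-x|>s$, and so
\[
2\langle y-x,\,x-z\rangle=|y-z|^2-|x-z|^2-|y-x|^2<0.
\]
Thus the linear function $\langle\,\cdot\,,x-z\rangle$ is larger at $x$ than at every other point of $Q$. Hence $Q$ is convex independent.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bad}]
For $y\ne x$, the function $z\mapsto|y-z|^2-|x-z|^2$ is affine with gradient $2(x-y)$. So \eqref{eq:color} confines $z$ to a slab of width $s^2/|x-y|$, and
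\[
\p(\text{$x$ and $y$ have the same color})\lesssim\frac{s^2}{R\,|x-y|}.
\]
Let $y_1,\dots,y_m$ be the points of $P\setminus\{x\}$ within distance $s$ of $x$, listed so that the distances $t_j\eqdef|x-y_j|$ are nondecreasing. The open balls of radius $\frac12$ about $y_1,\dots,y_j$ are disjoint, and they lie within distance $t_j+\frac12\le\frac32t_j$ of $x$. Comparing volumes gives $j\le(3t_j)^d$, and in particular $m\le(3s)^d$. As $d\ge2$, we obtain
\[
\p(\text{$x$ is bad})\lesssim\frac{s^2}{R}\sum_{j=1}^m\frac1{t_j}\lesssim\frac{s^2}{R}\sum_{j=1}^m j^{-\frac1d}\lesssim\frac{s^2}{R}\,m^{\frac{d-1}{d}}\lesssim\frac{s^{d+1}}{R}=c.\qedhere
\]
\end{proof}

\section{Collars of convex sets}\label{sec:collar}

\paragraph{Definition.}
For a nonempty compact convex set $K\subset\R^d$ and $t>0$, the \emph{$t$-collar} of $K$ is
\[
S_t(K)\eqdef\bigl\{x\in[-5,5]^d: 0<\dist(x,K)\le t\bigr\}.
\]

\paragraph{Properties.}
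We need two facts. Collars have small volume, and yet many points of a convex independent set lie in a thin collar of the hull of the remaining points.

\begin{lemma}\label{lem:collar}
For all $K$ and $t$ as above, $\vol\bigl(S_t(K)\bigr)\lesssim t$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis. Put $K_0\eqdef K$ and $K_i\eqdef K_{i-1}+[-te_i,te_i]$. Then $K_d=K+[-t,t]^d$, so $S_t(K)\subseteq K_d\setminus K_0$. Since $K_{i-1}$ is convex, each line parallel to $e_i$ meets $K_i\setminus K_{i-1}$ in a set of length at most $2t$. So the part of $K_i\setminus K_{i-1}$ inside $[-5,5]^d$ has volume at most $2t\cdot10^{d-1}$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:drop}
There is $C=C(d)$ for which the following holds with $\veps_k\eqdef Ck^{-\frac2{d-1}}$. If $Q\subset B_2$ is convex independent and $|Q|=k\ge2$, then at least $k/2$ points $x\in Q$ satisfy $x\in S_{\veps_k}\bigl(\conv(Q\setminus\{x\})\bigr)$.
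\end{lemma}

\begin{proof}
Write $\veps\eqdef\veps_k$. Every $x\in Q$ is at positive distance from $\conv(Q\setminus\{x\})$. Call $x$ \emph{far} if this distance exceeds $\veps$. We must show that the number $m$ of far points is at most $k/2$. We may assume $\veps<4$, as otherwise $m=0$.

For a far point $x$, let $u_x$ be the unit vector directed from the nearest point of $\conv(Q\setminus\{x\})$ toward $x$. Then
\begin{equation}\label{eq:normal}
\langle x-y,u_x\rangle>\veps\qquad\text{for all }y\in Q\setminus\{x\}.
\end{equation}
If $x$ and $y$ are distinct far points, two applications of \eqref{eq:normal} give
\[
|(x+u_x)-(y+u_y)|^2\ge2\langle x-y,\,u_x-u_y\rangle>4\veps.
\]
Hence the $m$ balls of radius $\sqrt\veps$ centered at the points $x+u_x$ are disjoint. They all lie in $B_5$.

Let $K\eqdef\conv(Q)+B_1$. The point $x+u_x$ belongs to $K$, and by \eqref{eq:normal} it maximizes $\langle\,\cdot\,,u_x\rangle$ over $K$. So an open half of the ball centered at $x+u_x$ misses $K$, and therefore lies in $S_{\sqrt\veps}(K)$. Lemma~\ref{lem:collar} now yields $m\veps^{d/2}\lesssim\veps^{1/2}$, that is,
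\[
m\lesssim\veps^{-\frac{d-1}2}=C^{-\frac{d-1}2}k.
\]
Taking $C$ large gives $m\le k/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\paragraph{Constructing the set.}
Put $r\eqdef\sqrt[d]{2/n}\le1$. Start with $B_1$, and repeat the following step for $i=1,\dots,n$: let $a_i$ be a point of the remaining compact set with the least last coordinate, and remove the open ball of radius $r$ about $a_i$. Only the upper half of this ball can meet the remaining set, so one step removes volume at most $\frac12\vol(B_r)=\frac1n\vol(B_1)$. Hence all $n$ steps can be carried out. They produce points $a_1,\dots,a_n\in B_1$ at mutual distances at least $r$.

Fix $\eta=\eta(d)\in(0,\frac12)$ so small that $\frac{1+\eta}{1-2\eta}<\sqrt[d]{2}$. Choose the points $p_i\in a_i+B_{\eta r}$ uniformly and independently, and let $P\eqdef\{p_1,\dots,p_n\}\subset B_2$. Almost surely $P$ is in general position, and in every outcome
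\[
\diam(P)\le\frac{2+2\eta}{(1-2\eta)r}<\frac{2\sqrt[d]{2}}{r}=2\sqrt[d]{n}.
\]
The balls $a_i+B_{\eta r}$ are disjoint, so every measurable $S\subseteq\R^d$ satisfies
\begin{equation}\label{eq:density}
\sum_{i=1}^n\p(p_i\in S)\le\frac{\vol(S)}{\vol(B_{\eta r})}\lesssim n\vol(S).
\end{equation}

\paragraph{Establishing the recursion.}
Let $N_k$ be the expected number of convex independent $k$-subsets of $P$. For $J\subseteq[n]$, write $P_J\eqdef\{p_j:j\in J\}$. Given $k\ge2$, let $X$ count the pairs $(J,i)$ with $|J|=k-1$ and $i\in[n]\setminus J$ such that
\[
\text{$P_J$ is convex independent}\qquad\text{and}\qquad p_i\in S_{\veps_k}\bigl(\conv(P_J)\bigr).
\]
By Lemma~\ref{lem:drop}, each convex independent set $P_I$ with $|I|=k$ gives at least $k/2$ such pairs with $J\cup\{i\}=I$. Thus $\E X\ge\frac k2N_k$.

On the other hand, fix $J$ and condition on the points of $P_J$. This determines the collar, and does not change the distribution of any $p_i$ with $i\notin J$. By \eqref{eq:density} and Lemma~\ref{lem:collar}, the expected number of these $p_i$ in the collar is $O_d(n\veps_k)$. Multiplying by the probability that $P_J$ is convex independent and summing over $J$, we get $\E X\lesssim n\veps_kN_{k-1}$.

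Put $\lambda\eqdef1+\frac2{d-1}=\frac{d+1}{d-1}$. The two bounds on $\E X$ show that, for some $A=A(d)\ge1$,
\begin{equation}\label{eq:recursion}
N_k\le\frac{An}{k^{\lambda}}\,N_{k-1}\qquad\text{for all }k\ge2.
\end{equation}

\paragraph{Finishing the proof.}
Since $N_1=n$ and $k!>(k/e)^k$, iterating \eqref{eq:recursion} gives
\begin{equation}\label{eq:final}
N_k\le\frac{(An)^k}{(k!)^{\lambda}}<\Bigl(\frac{e^{\lambda}An}{k^{\lambda}}\Bigr)^k.
\end{equation}
Set $\gamma\eqdef eA^{1/\lambda}$ and $k\eqdef\bigl\lceil\gamma n^{\frac{d-1}{d+1}}\bigr\rceil$. Then $N_k<1$. So with positive probability $P$ is in general position and has no convex independent subset of size $k$, and hence no larger one. This proves Theorem~\ref{thm:upper}.\qed

\medskip

We end with two remarks. First, \eqref{eq:density} also holds for independent uniform points of $B_1$. For these, \eqref{eq:final} with $k=n$ is the estimate of B\'ar\'any that \cite{abfgv} relies on, so the argument above reproves that estimate too. Second, on the way to Theorem~\ref{thm:upper}, Bukh and Dong show that arbitrarily small perturbations of the grid already avoid large convex independent sets. We do not recover this auxiliary statement, because our $\gamma$ grows as $\eta\to0$.

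\end{document}
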